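# Collective rotor and exact phase diagram of a single-mode Bose-Einstein condensate of dipolar molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with error bounds, the quantum rotor model for the macroscopic dipole moment of $N$ polar molecules that share one spatial mode. For sufficiently strong easy-plane interactions, the low-lying many-body spectrum is that of a planar rotor with moment of inertia $N\eta I$. Here $I$ is the molecular moment of inertia, and $\eta<1$ is given by a single-molecule formula. The relative error vanishes for large $N$ and weak in-plane field, however the two limits are taken. We also determine the large-$N$ phase diagram for every interaction strength and electric field. Nematic order sets in continuously at nonzero thresholds. These results replace the rotor model of Armaitis, Duine, and Stoof, which we show does not follow from the underlying many-body Hamiltonian.

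---

*Introduction.—* Bose-Einstein condensates of polar molecules are now available in the laboratory [1,2]. In a weak electric field the orientation of each molecule is a quantum degree of freedom, which the dipole-dipole interaction can order. This has motivated studies of ferroelectricity [3,4] and of polarization waves [5,6]. Armaitis, Duine, and Stoof [7] proposed that, in the single-mode approximation, the dipole moment of the whole cloud behaves as one quantum rotor with the moment of inertia $I$ of a single molecule. Their model has nematic order at arbitrarily weak interaction, and its phases are joined by crossovers.

A collective rotor is expected whenever a finite system tends to break a continuous symmetry [8]. Its inertia is usually found from cranking, or from formal large-$N$ and spin-wave expansions [9,10]. Exact rotor spectra are known when a conserved total spin makes the model solvable [11], but there is no such quantity here. Other rigorous results give upper bounds on the rotor energies of lattice systems [12], or sharp asymptotics for one particle in a Mexican-hat potential [13].

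For bosons with mean-field interactions, the leading energy is known in general [14]. The excitation spectrum is known for isolated nondegenerate condensates [15,16], and the translation-invariant case has also been treated [17]. For a rotationally degenerate family of condensates, Nam and Seiringer [16] showed that levels accumulate at the Bogoliubov ground-state energy, and left the full analysis open. The rotor spacing, of order $1/N$, lies below the resolution of their estimates.

Here we resolve that scale for the many-body Hamiltonian of Ref. [7], keeping all rotational states of the molecules. We prove matching upper and lower bounds on each low-lying level, including its dependence on the field. We also obtain the phase diagram in Table I. All proofs are given in the Supplemental Material.

| Phase | Region | Limiting values of the dipole moment | Lowest levels |
|---|---|---|---|
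| Symmetric | $\mathbf f=0$, $-3/4<C<3/2$ | zero | isolated ground state |
| Planar nematic | $C>3/2$, $f_\perp=0$, $\lvert f_z\rvert<6CP(2C)$ | a circle | rotor band |
| Axial nematic | $C<-3/4$, $f_z=0$, $f_\perp<6\lvert C\rvert P(4\lvert C\rvert)$ | two points | isolated doublet |
| Dipolar | outside the closures of these regions | one nonzero point | isolated ground state |

TABLE I. Phases for $N\to\infty$. The interaction strength $C$ and the field $\mathbf f$ are in units of $\hbar^2/2I$. The function $P$ is defined by Eq. (2).

*Model.—* We use $\hbar^2/2I$ as the unit of energy and $\hbar$ as the unit of angular momentum. Molecule $i$ has dipole moment $d_0\mathbf n_i$, where $\mathbf n_i=(x_i,y_i,z_i)$ is a unit vector, and angular momentum $\mathbf L_i$. Placing all molecules in the same axially symmetric spatial orbital gives, up to a constant,

$$
H=\sum_{i=1}^N\left(\mathbf L_i^2-\mathbf f\cdot\mathbf n_i\right)+\frac1N\sum_{i<j}\mathbf n_i\cdot K\mathbf n_j,\qquad K=2C\,\mathrm{diag}(-1,-1,2). \tag{1}
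$$

Here $\mathbf f=2Id_0\mathbf E/\hbar^2$ and $C=2IC_{\rm dd}/\hbar^2$, with $C_{\rm dd}$ defined in Eq. (7) of Ref. [7]. Oblate clouds have $C>0$ and prolate clouds have $C<0$. We make no further approximation, and consider large $N$ at fixed $C$. The levels of $H$, counted with multiplicity, are $E_0<E_1\le E_2\le\dots$. The macroscopic dipole moment is $Nd_0\mathbf s$, with $\mathbf s=N^{-1}\sum_i\mathbf n_i$.

All coefficients below are determined by a single molecule. Let $\varepsilon(b)$ be the lowest eigenvalue of $\mathbf L^2-bz$, and let $p(b)=-\varepsilon'(b)$ be the polarization. We show that $b/p(b)$ increases strictly from $3$ to infinity. Hence

$$
P=p(aP) \tag{2}
$$

has exactly one positive solution $P(a)$ for each $a>3$. We set $P(3)=0$. The possible values $\mathbf m$ of the macroscopic polarization turn out to be the solutions of

$$
(a+K)\mathbf m=\mathbf f,\qquad |\mathbf m|=P(a),\qquad a\ge\max(3,2C,-4C). \tag{3}
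$$

We call this set $\mathcal M$. For $\mathbf m\in\mathcal M$, let $\phi=\phi_0,\phi_1,\dots$ be the eigenstates of $\mathbf L^2-a\mathbf m\cdot\mathbf n$, with energies $\varepsilon_0<\varepsilon_1\le\dots$.

Now fix $C$ and $f_z$ in the planar region of Table I, and add an in-plane field $f_x\ge0$. Choose the solution $\mathbf m=(m_\perp,0,m_z)$ with $m_\perp>0$. Our main result is that the low-energy physics of Eq. (1) is governed by

$$
H_{\rm rot}=-\frac{1}{N\eta}\frac{\partial^2}{\partial\Theta^2}+Nm_\perp f_x(1-\cos\Theta), \tag{4}
$$

acting on $2\pi$-periodic functions of a collective angle $\Theta$. The inertial fraction is

$$
\eta=4\sum_{k>0}\frac{|\langle\phi_k|L_z|\phi\rangle|^2}{\varepsilon_k-\varepsilon_0}
=\max_g\frac{\langle Dg\rangle_\phi^2}{\langle|\nabla g|^2\rangle_\phi}. \tag{5}
$$

Here $D=x\partial_y-y\partial_x$, the average $\langle\cdot\rangle_\phi$ has weight $\phi^2$, and $g$ runs over nonconstant real functions on the sphere. In physical units the moment of inertia is $N\eta I$. The first expression is the cranking formula [9], and the second is a variational principle of Leggett's type [18]. What we prove is that they give the true many-body levels.

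*Results.—* Below, $c$ denotes positive constants that may depend on the fixed parameters but not on $N$.

**(A) Rotor spectrum.** Fix $C>3/2$ and $|f_z|<6CP(2C)$, and put $\delta=N^{-1}+\sqrt{f_x}$. Let $\lambda_0<\lambda_1\le\dots$ be the levels of $H_{\rm rot}$. For each $k$ and all sufficiently small $\delta$,

$$
\big|(E_k-E_0)-(\lambda_k-\lambda_0)\big|\le c_k\,\delta^{3/2}, \tag{6}
$$

with $c_k$ independent of $N$ and $f_x$. Since $\lambda_1-\lambda_0\ge\delta/c$, the relative error is $O(\delta^{1/2})$. Up to an error $O(\delta^{1/4})$ in norm, the many-body ground state is $\psi_0(\Theta)\Phi_0$, where $\psi_0$ is the rotor ground state and $\Phi_0$ is invariant under rotations about the $z$ axis.

**(B) Phase diagram.** For every $C$ and $\mathbf f$,

$$
|E_0-Ne_0|\le c,\qquad e_0=\varepsilon(a|\mathbf m|)-\tfrac12\mathbf m\cdot K\mathbf m. \tag{7}
$$

The ground-state distribution of $\mathbf s$ converges to the uniform distribution on $\mathcal M$, which has the form listed in Table I. Inside each of the four regions, the distance $\rho$ from $\mathbf s$ to $\mathcal M$ satisfies $\langle e^{N\rho^2/c}\rangle\le c$. In the symmetric and dipolar phases, $E_1-E_0\ge1/c$. In the axial phase, $E_1-E_0\le ce^{-N/c}$ and $E_2-E_0\ge1/c$.

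At $f_x=0$, result (A) gives the excitation energies $M^2/(N\eta)+O(N^{-3/2})$ for $M=\pm1,\pm2,\dots$, with no other levels in between. For $N^{-2}\ll f_x\ll1$ it gives a ladder of librations with spacing $\sqrt{2m_\perp f_x/\eta}$. The crossover depends only on $\nu=N^2\eta m_\perp f_x$, and throughout it

$$
\langle s_x\rangle=m_\perp\langle\cos\Theta\rangle_{\psi_0}+O(\delta^{1/4}). \tag{8}
$$

The rotor average grows from $\nu+O(\nu^3)$ at small $\nu$ to one at large $\nu$. A field of order $N^{-2}$ therefore orients the whole cloud.

Choosing $g=y$ in Eq. (5), and using $|Dg|^2\le(1-z^2)|\nabla g|^2$, we find

$$
\frac{m_\perp^2}{\langle1-y^2\rangle_\phi}\le\eta\le\langle1-z^2\rangle_\phi<1. \tag{9}
$$

At zero field the rigid-body value $NI$ is thus approached as $C\to\infty$. Just above the threshold, to leading order,

$$
m_\perp^2\simeq\tfrac{10}{33}(2C-3),\qquad \eta\simeq\tfrac{5}{11}(2C-3). \tag{10}
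$$

Result (B) fixes the nematic order parameter $Q_{zz}=\langle s_z^2-\mathbf s^2/3\rangle$. At zero field,

$$
\lim_{N\to\infty}Q_{zz}=\begin{cases}\tfrac23P(4|C|)^2,&C<-3/4,\\[2pt] 0,&-3/4\le C\le3/2,\\[2pt] -\tfrac13P(2C)^2,&C>3/2.\end{cases} \tag{11}
$$

In both nematic phases, a field along a hard direction tilts $\mathbf m$ without changing its length. The induced component is exactly $|\mathbf f|/(6|C|)$.

*Discussion and conclusion.—* Reference [7] uses the Hamiltonian $\mathbf L^2-\mathbf f\cdot\mathbf n+C(3z^2-1)$ per molecule, obtained from a variational ansatz. At zero field its lowest eigenvalue is negative for every $C\neq0$, and equals $-2C^2/15$ to leading order. By Eq. (7), however, $E_0/N\to0$ for all $-3/4\le C\le3/2$. That eigenvalue therefore lies below the exact energy per molecule and cannot be variational.

The discrepancy enters in Eq. (17) of the supplement to Ref. [7]. There each $\mathbf L_i^2$ is replaced by the collective $\mathbf L^2$, which omits the zero-point energy of the sharply oriented wave packets. The picture of a nematic state as a superposition of polarized states is correct, but only beyond the thresholds. The corresponding rotor is planar, and its inertia is proportional to $N$.

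Mean-field theory does give the correct leading energy, as expected from Ref. [14]. Its symmetry-breaking solutions were already noted in Ref. [7], and the thresholds agree with the usual linear instability condition. Result (B) shows in addition that no first-order transition preempts them at any field.

Our statements concern the single-mode Hamiltonian (1). The constants are not evaluated, and they are not uniform near the phase boundaries. The estimate $C\simeq0.1$ of Ref. [7] lies well inside the symmetric phase at zero field. Reaching either threshold requires dipolar energies comparable to the rotational constant. At such couplings, polarization textures and density instabilities [5,6] are expected to compete with uniform order in a real trap, and we have not treated them.

In summary, we have derived the collective rotor of a single-mode molecular condensate from its many-body Hamiltonian, with the exact leading moment of inertia and a controlled error. We have also located all of its phase boundaries.

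---

# Supplemental material

Sections I–III prove result (B), and Secs. IV and V prove result (A). Throughout, $N$ is large, $c$ may change from line to line, and operator inequalities refer to quadratic forms on bosonic wavefunctions. For many-body functions, $\nabla=(\nabla_1,\dots,\nabla_N)$ is the gradient on $(S^2)^N$. A function of $\mathbf s$ with Lipschitz constant one has squared gradient at most $1/N$.

We use two standard localization identities [21]. For real Lipschitz functions with $\sum_j\chi_j^2=1$, and for real Lipschitz $\chi$ and $H\Psi=E\Psi$,

$$
H=\sum_j\chi_jH\chi_j-\sum_j|\nabla\chi_j|^2,\qquad
\langle\chi\Psi,(H-E)\chi\Psi\rangle=\int|\nabla\chi|^2|\Psi|^2. \tag{S1}
$$

## I. SINGLE MOLECULE AND PHASE DIAGRAM

The ground state of $\mathbf L^2-bz$ is nondegenerate and positive, so $\varepsilon$ is real analytic. It is also even. Second-order perturbation theory gives $p'>0$, and $p\to1$ as $b\to\infty$. The levels $0,2,6$ and the squared matrix elements $1/3$ and $4/15$ of $z$ give

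$$
\varepsilon(b)=-\frac{b^2}{6}+\frac{11b^4}{1080}+O(b^6). \tag{S2}
$$

We first show that $\Gamma(t)=-\varepsilon(\sqrt t)$ satisfies $\Gamma''<0$ for all $t\ge0$. As in Ref. [20], the inequality comes from the location of partition-function zeros. The Lee-Yang theorem for the classical Heisenberg model [19] states that, for $J_{ij}\ge0$,

$$
\int\prod_i d\mathbf n_i\,\exp\Big(\sum_{i<j}J_{ij}\,\mathbf n_i\cdot\mathbf n_j+h\sum_iz_i\Big)
$$

vanishes only for purely imaginary $h$.

Let $T_\tau$ have kernel proportional to $\exp(\mathbf n\cdot\mathbf n'/2\tau)$, normalized by $T_\tau1=1$. It is a contraction, and it multiplies spherical harmonics of degree $l$ by $1-\tau l(l+1)+O(\tau^2)$. With the normalized measure on the sphere, Chernoff's product formula gives

$$
Z_\beta(b)\equiv\langle1,e^{-\beta(\mathbf L^2-bz)}1\rangle=\lim_{j\to\infty}\langle1,(T_{\beta/j}\,e^{\beta bz/j})^j1\rangle .
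$$

Each approximant is proportional to the partition function of a ferromagnetic chain, and is bounded by $e^{\beta|b|}$. By the theorems of Vitali and Hurwitz, $Z_\beta$ has only imaginary zeros. It is even and $Z_\beta(0)=1$, so Hadamard factorization gives $Z_\beta(b)=\prod_j(1+b^2/b_j^2)$ with real $b_j$.

Thus $\beta^{-1}\ln Z_\beta(\sqrt t)$ has a nonpositive second derivative and a nonnegative third derivative. It converges pointwise to $\Gamma$ as $\beta\to\infty$. The signs of finite differences survive this limit, so $\Gamma''\le0\le\Gamma'''$. A zero of $\Gamma''$ would force $\Gamma''$ to vanish on a half-line, and hence everywhere by analyticity. This contradicts Eq. (S2).

It follows that $a=b/p=1/[2\Gamma'(b^2)]$ has a strictly positive derivative with respect to $p^2$. Equation (S2) gives $a=3+\frac{33}{10}p^2+O(p^4)$. For a weak in-plane effective field, $\phi\propto1+bx/2+O(b^2)$, so that $\eta\simeq b^2/6\simeq3p^2/2$. These expansions yield Eq. (10).

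Define

$$
U(p^2)=\max_b[\varepsilon(b)+bp],\qquad e(\mathbf s)=U(\mathbf s^2)+\tfrac12\mathbf s\cdot K\mathbf s-\mathbf f\cdot\mathbf s .
$$

Then $U'=a/2$ and $U''>0$. If $\mathbf m$ solves Eq. (3), direct expansion gives $e(\mathbf m)=e_0$ and

$$
e(\mathbf s)-e_0=\Big[U(\mathbf s^2)-U(\mathbf m^2)-U'(\mathbf m^2)(\mathbf s^2-\mathbf m^2)\Big]+\tfrac12(\mathbf s-\mathbf m)\cdot(a+K)(\mathbf s-\mathbf m). \tag{S3}
$$

Both terms are nonnegative. The minimizers of $e$ are therefore exactly the points with $|\mathbf s|=|\mathbf m|$ and $\mathbf s-\mathbf m\in\ker(a+K)$, that is, the points of $\mathcal M$.

It remains to solve Eq. (3). Let $-\kappa$ be the lowest eigenvalue of $K$, so that $\kappa=\max(2C,-4C)$, and call its eigenspace soft. For $a>\max(3,\kappa)$, the function $P(a)-|(a+K)^{-1}\mathbf f|$ is strictly increasing and eventually positive. There are three cases.

1. The function has a zero. Then $a+K>0$ and $\mathcal M$ is one nonzero point.
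2. We have $\mathbf f=0$ and $\kappa<3$. Then $a=3$, $a+K>0$, and $\mathcal M=\{0\}$.
3. Otherwise $\kappa\ge3$, the field has no soft component, and $|\mathbf f|\le6|C|P(\kappa)$. Then $a=\kappa$. The hard component of $\mathbf m$ is $\mathbf f/(6|C|)$, and the soft component is any soft vector of squared length $P(\kappa)^2-\mathbf f^2/(36C^2)$.

This gives Table I. The phase boundaries correspond to case 3 with vanishing soft component.

Away from these boundaries, $e-e_0\ge\rho^2/c$ near $\mathcal M$. In cases 1 and 2 this follows from the last term of Eq. (S3). In case 3 that term controls the hard component, and the bracket controls $(\mathbf s^2-\mathbf m^2)^2$. Together they control $\rho^2$, because the soft component of $\mathbf m$ is nonzero.

## II. MANY-BODY ENERGY BOUNDS

We write

$$
H=\sum_i\mathbf L_i^2+N\big(\tfrac12\mathbf s\cdot K\mathbf s-\mathbf f\cdot\mathbf s\big)+W,\qquad W=-\frac1{2N}\sum_i\mathbf n_i\cdot K\mathbf n_i . \tag{S4}
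$$

Of $W$ we use only its symmetries and the bound $|W|\le c$. The product state $\Omega=\prod_i\phi(\mathbf n_i)$ gives $E_0\le Ne_0+c$.

For the lower bound, choose $\Lambda>|\mathbf f|+\|K\|$ and set

$$
F(\mathbf q)=\max_{|\mathbf b|\le\Lambda}\big[\varepsilon(|\mathbf b|)+\mathbf b\cdot\mathbf q\big],\qquad\mathbf q\in\mathbb R^3 .
$$

The Hessian of $-\varepsilon(|\mathbf b|)$ has eigenvalues $p'$ and $p/b$, which are bounded away from zero on this ball. The maximizer $\mathbf b(\mathbf q)$ is therefore Lipschitz. Since $F(\mathbf q)\ge F(\mathbf s)+\mathbf b(\mathbf s)\cdot(\mathbf q-\mathbf s)$, we have for every $\mathbf q$

$$
\frac1N\sum_i\mathbf L_i^2\ge\varepsilon(|\mathbf b(\mathbf q)|)+\mathbf b(\mathbf q)\cdot\mathbf s
=F(\mathbf q)+\mathbf b(\mathbf q)\cdot(\mathbf s-\mathbf q)\ge F(\mathbf s)-c|\mathbf s-\mathbf q|^2 .
$$

We insert this into Eq. (S1) with the continuous partition $\chi_{\mathbf q}^2=(N/2\pi)^{3/2}e^{-N|\mathbf s-\mathbf q|^2/2}$. It satisfies $\int|\mathbf s-\mathbf q|^2\chi_{\mathbf q}^2\,d\mathbf q=3/N$ and $\int|\nabla\chi_{\mathbf q}|^2d\mathbf q\le3/4$. The result is

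$$
H\ge N\tilde e(\mathbf s)-c,\qquad \tilde e(\mathbf s)=F(\mathbf s)+\tfrac12\mathbf s\cdot K\mathbf s-\mathbf f\cdot\mathbf s .
$$

The function $\tilde e$ equals $e$ for $|\mathbf s|\le p(\Lambda)$. For $p(\Lambda)\le|\mathbf s|\le1$, its radial derivative is at least $\Lambda-|\mathbf f|-\|K\|>0$. Its minimum is thus $e_0$, attained exactly on $\mathcal M$. This proves Eq. (7) and the concentration of $\mathbf s$ on $\mathcal M$.

Let $\mathcal G$ be the group of rotations about the $z$ axis in the planar phase, the group generated by $z\to-z$ in the axial phase, and the trivial group otherwise. It is a symmetry of $H$ and acts transitively on $\mathcal M$. The ground state $\Psi_0$ is unique and positive, hence invariant, so the limiting distribution is uniform.

From now on we stay away from the phase boundaries. Then

$$
H-E_0\ge N\rho^2/c-c. \tag{S5}
$$

Take $\chi=e^{\alpha N\rho^2}$ in Eq. (S1), so that $|\nabla\chi|^2\le4\alpha^2N\rho^2\chi^2$. For small $\alpha$, Eq. (S5) gives $\int(N\rho^2-c)\chi^2\Psi_0^2\le0$. Splitting the integral at $N\rho^2=c+1$ yields $\int\chi^2\Psi_0^2\le c$, which is the exponential bound in (B).

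We next compare $H$ with independent molecules. For $\mathbf m\in\mathcal M$,

$$
H-Ne_0=H_{\mathbf m}+Y_{\mathbf m}, \tag{S6}
$$

where

$$
H_{\mathbf m}=\sum_i(\mathbf L_i^2-a\mathbf m\cdot\mathbf n_i-\varepsilon_0),\qquad Y_{\mathbf m}=\tfrac N2(\mathbf s-\mathbf m)\cdot K(\mathbf s-\mathbf m)+W .
$$

For $\psi=u\Omega$ we have $\langle\psi,H_{\mathbf m}\psi\rangle=\int|\nabla u|^2\Omega^2$. The gap of $H_{\mathbf m}$ is $\varepsilon_1-\varepsilon_0\ge1/c$.

The sphere satisfies a logarithmic Sobolev inequality. This property survives a change of density that is bounded above and below, and it passes to products with the same constant [22]. For normalized $\psi=u\Omega$, therefore,

$$
\int|\psi|^2\ln|u|^2\le c\,\langle\psi,H_{\mathbf m}\psi\rangle. \tag{S7}
$$

We need two consequences. First, let $X=\sum_ig(\mathbf n_i)$, with $g$ real and bounded and $\langle g\rangle_\phi=0$. Hoeffding's inequality gives $\int e^{X^2/cN}\Omega^2\le2$. The entropy inequality $\int A|\psi|^2\le\int|\psi|^2\ln|u|^2+\ln\int e^A\Omega^2$ then implies

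$$
X^2\le cN(H_{\mathbf m}+1),\qquad\text{and in particular}\qquad|Y_{\mathbf m}|\le c(H_{\mathbf m}+1). \tag{S8}
$$

Second, for normalized $\psi\ge0$, Jensen's inequality gives

$$
\langle\Omega,\psi\rangle=\int_{u>0}\psi^2u^{-1}\ge\exp\big(-c\langle\psi,H_{\mathbf m}\psi\rangle\big). \tag{S9}
$$

## III. GAP IN THE INVARIANT SECTOR

We show that the second $\mathcal G$-invariant level $E$ satisfies $E-E_0\ge\gamma$, with $\gamma>0$ independent of $N$. We may assume $E\le E_0+1$.

A real eigenfunction at energy $E$ changes sign. Let $\psi_\pm\ge0$ be its normalized positive and negative parts. They are invariant and orthogonal. Testing the eigenvalue equation against $\chi^2\psi_\pm$ shows that each satisfies the second identity in Eq. (S1). In particular, each has mean energy $E$. The Cauchy-Schwarz inequality for the positive operator $1-e^{-t(H-E_0)}\le t(H-E_0)$ gives

$$
\langle\psi_+,e^{-t(H-E_0)}\psi_-\rangle\le t(E-E_0). \tag{S10}
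$$

We now bound the left side from below. By Eq. (S5), there is a fixed $r$ such that each $\psi_\pm$ has weight at least $1/2$ in the region $\rho\le r/\sqrt N$. Fix $\mathbf m\in\mathcal M$. Let $0\le\chi(\mathbf s)\le1$ equal one for $|\mathbf s-\mathbf m|\le2r/\sqrt N$ and vanish for $|\mathbf s-\mathbf m|\ge3r/\sqrt N$, with $|\nabla\chi|\le c$.

Let $\ell$ be the maximal number of disjoint images of the larger ball under $\mathcal G$. It equals one or two, or is of order $\sqrt N$. At most $c\ell$ images of the smaller ball cover the region $\rho\le r/\sqrt N$. Invariance of $\psi_\pm$ then gives

$$
\|\chi\psi_\pm\|^2\ge\frac1{c\ell},\qquad\int|\nabla\chi|^2\psi_\pm^2\le\frac c\ell .
$$

Put $g_\pm=\chi\psi_\pm/\|\chi\psi_\pm\|$. Since $|Y_{\mathbf m}|\le c$ on the support of $\chi$, Eqs. (S1) and (S6) give $\langle g_\pm,H_{\mathbf m}g_\pm\rangle\le c$. By Eq. (S9), we can fix $t$, independent of $N$, so large that

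$$
Z\equiv\langle g_+,e^{-tH_{\mathbf m}}g_-\rangle\ge\langle g_+,\Omega\rangle\langle\Omega,g_-\rangle-e^{-t(\varepsilon_1-\varepsilon_0)}\ge1/c .
$$

Jensen's inequality in the Feynman-Kac representation now gives

$$
\langle g_+,e^{-t(H_{\mathbf m}+Y_{\mathbf m})}g_-\rangle\ge Z\exp\Big[-\frac1Z\int_0^t\langle e^{-\tau H_{\mathbf m}}g_+,Y_{\mathbf m}e^{-(t-\tau)H_{\mathbf m}}g_-\rangle\,d\tau\Big]\ge\frac1c,
$$

because the integrand is bounded by Eq. (S8).

The kernel of $e^{-tH}$ is positive. Keeping only the $\ell$ equal contributions from the disjoint images of $\chi$, and using Eq. (7), we obtain

$$
\langle\psi_+,e^{-t(H-E_0)}\psi_-\rangle\ge\ell\,\|\chi\psi_+\|\,\|\chi\psi_-\|\,\langle g_+,e^{-t(H-E_0)}g_-\rangle\ge1/c .
$$

Together with Eq. (S10), this proves the gap and settles the symmetric and dipolar phases.

In the axial phase, choose a smooth odd function $\zeta(s_z)$ that equals $\pm1$ for $|s_z|\ge|m_z|/2$ and for which $\sqrt{1-\zeta^2}$ is also smooth. The odd trial state $\zeta\Psi_0$ gives $E_1-E_0\le ce^{-N/c}$, by Eq. (S1) and the exponential bound.

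Suppose that two odd levels lay below $E_0+\gamma/2$. For normalized $\Psi$ in their span, Eqs. (S5) and (S1) give $\|\zeta\Psi\|^2\ge1-c/N$ and $\langle\zeta\Psi,(H-E_0)\zeta\Psi\rangle\le\gamma/2+c/N$. The states $\zeta\Psi$ would form a two-dimensional even space below the gap, which is impossible. This completes the proof of (B).

## IV. SEPARATION OF THE COLLECTIVE ANGLE

We now adopt the setting of (A).

*Splitting off the field.* Equation (3) gives $a=2C+f_x/m_\perp$. Completing the square, we obtain

$$
H=H'+V-\tfrac12Nf_xm_\perp,\qquad V=\frac{Nf_x}{2m_\perp}\,|\mathbf s_\perp-m_\perp\hat{\mathbf x}|^2\ge0 . \tag{S11}
$$

Here $H'$ has the form (S4) with the matrix $K'=\mathrm{diag}(-a,-a,4C)$, the field $f_z\hat{\mathbf z}$, and the original $W$. It commutes with $J_z=-i\mathcal R$, where $\mathcal R=\sum_iD_i$.

By Eq. (S3) with $K'$ in place of $K$, the minimizers for $H'$ form the circle through $\mathbf m$ around the $z$ axis. From now on, $\rho$ is the distance to this circle. As $f_x\to0$, every limit point of $\mathbf m$ minimizes $e$ at $f_x=0$, so $m_\perp$ tends to a positive limit. Sections II and III therefore apply to $H'$, with constants uniform for small $f_x$.

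*Excluding small dipole moments.* We impose Dirichlet conditions on the region $\mathcal U=\{|\mathbf s_\perp|>m_\perp/4\}$. To estimate the effect, let $A=H'+V-\inf\operatorname{spec}H'+1$. Equation (S5) and $A\ge1$ give $N\rho^2\le cA$.

Choose smooth functions of $|\mathbf s_\perp|$ with $\zeta_1^2+\zeta_2^2=1$, where $\zeta_1$ is supported in $\mathcal U$ and $\zeta_2$ in $|\mathbf s_\perp|\le m_\perp/2$. The localization error is at most $c\rho^2/N\le cN^{-2}A$. Hence

$$
(1+cN^{-2})A\ge\zeta_1A\zeta_1+(N/c)\,\zeta_2^2 .
$$

By the min-max principle, the Dirichlet condition raises each bounded eigenvalue of $A$ by at most $O(N^{-2})$. The same holds without $V$ in the invariant sector.

We henceforth work on $\mathcal U$. Let $E_*$ be the lowest invariant Dirichlet level of $H'$, with real normalized eigenfunction $\Phi_0$. Let $G$ be the restriction of $H'-E_*$ to invariant functions. By Sec. III, its gap is at least $\gamma/2$.

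An eigenfunction of $J_z$ has an invariant modulus, and taking the modulus does not raise the energy. Thus $H'\ge E_*$ in every sector, and we can define

$$
\|\Psi\|_*^2=\langle\Psi,(H'-E_*+1)\Psi\rangle .
$$

*Estimates in the rotating frame.* On $\mathcal U$, the azimuth $\vartheta$ of $\mathbf s$ is smooth and satisfies $|\nabla_i\vartheta|\le c/N$. Take $\lceil\sqrt N\rceil$ equally spaced angles $\vartheta_j$. Choose a partition $\sum_j\chi_j(\vartheta)^2=1$ with $\chi_j$ supported in $|\vartheta-\vartheta_j|\le c/\sqrt N$ and $\sum_j(\chi_j')^2\le cN$. Then $\sum_j|\nabla\chi_j|^2\le c$.

Let $\mathbf m_j$, $\phi^{(j)}$, $\Omega_j$, and $H_j$ denote $\mathbf m$, $\phi$, $\Omega$, and $H_{\mathbf m}$ rotated by $\vartheta_j$. On the support of $\chi_j$ we have $N|\mathbf s-\mathbf m_j|^2\le2N\rho^2+c$. Equations (S1), (S5), and (S6) give

$$
\sum_j\langle\chi_j\Psi,(H_j+1)\chi_j\Psi\rangle\le c\|\Psi\|_*^2 . \tag{S12}
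$$

For a smooth function $g$ on the sphere, let $g^\vartheta(\mathbf n)=g(R_{-\vartheta}\mathbf n)$, where $R_\vartheta$ is the rotation about the $z$ axis. The average $\overline g=N^{-1}\sum_ig^\vartheta(\mathbf n_i)$ is rotationally invariant. On the support of $\chi_j$, replacing $\vartheta$ by $\vartheta_j$ changes it by at most $c/\sqrt N$. Equations (S8) and (S12) therefore give

$$
\|(\overline g-\langle g\rangle_\phi)\Psi\|\le cN^{-1/2}\|\Psi\|_* . \tag{S13}
$$

Similarly, writing $\chi_j\Psi=u\Omega_j$, we have

$$
\chi_j\mathcal R\Psi=\Omega_j\mathcal Ru+\Big(\sum_i(D\ln\phi^{(j)})(\mathbf n_i)\Big)\chi_j\Psi-\chi_j'\Psi .
$$

Here $|\mathcal Ru|^2\le N|\nabla u|^2$ and $\langle D\ln\phi\rangle_\phi=0$. The same two equations give a constant $c_*$ with

$$
\|J_z\Psi\|^2\le c_*N\|\Psi\|_*^2 . \tag{S14}
$$

*The collective angle.* The two forms of Eq. (5) agree because $\langle Dg\rangle_\phi=-2\langle g\phi,D\phi\rangle$, while $\langle|\nabla g|^2\rangle_\phi$ is the quadratic form of $\mathbf L^2-a\mathbf m\cdot\mathbf n-\varepsilon_0$ evaluated on $g\phi$. Let $w$ be the maximizer, normalized by $\langle w\rangle_\phi=0$ and $\langle Dw\rangle_\phi=1$. It is smooth by elliptic regularity. Viewing $D$ as a vector field, its Euler-Lagrange equation reads

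$$
\langle\mathbf v\cdot\nabla g\rangle_\phi=0\ \ \text{for all }g,\qquad\mathbf v=\nabla w-D/\eta . \tag{S15}
$$

In particular, $\langle|\nabla w|^2\rangle_\phi=1/\eta$. We define

$$
\Theta=\vartheta+\overline w .
$$

This is a nonlinear version of the angle variable of the random-phase approximation [9]. It advances by $\alpha$ when all molecules are rotated by $\alpha$.

Every wavefunction on $\mathcal U$ is thus uniquely a sum $\sum_Me^{iM\Theta}\Phi^{(M)}$ with invariant $\Phi^{(M)}$. This identifies the Hilbert space with the tensor product of $L^2(d\Theta/2\pi)$ and the invariant sector, with $J_z=-i\partial_\Theta$.

Differentiation gives

$$
\nabla_i\Theta=\frac1N(\nabla w^\vartheta)(\mathbf n_i)+\sigma\nabla_i\vartheta,\qquad\sigma=1-\overline{Dw}. \tag{S16}
$$

The function $\sigma$ is bounded, and $\|\sigma\Psi\|\le cN^{-1/2}\|\Psi\|_*$ by Eq. (S13). Moreover, $N|\nabla\Theta|^2=\overline{|\nabla w|^2}+O(|\sigma|)$. It follows that

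$$
\big|\langle\Phi,(N|\nabla\Theta|^2-\eta^{-1})\Phi\rangle\big|\le cN^{-1/2}\|\Phi\|_*^2 . \tag{S17}
$$

*Coupling to the internal motion.* For real invariant $\Phi_1$ and $\Phi_2$, define

$$
\mathcal J=\int\nabla\Theta\cdot(\Phi_1\nabla\Phi_2-\Phi_2\nabla\Phi_1).
$$

The central estimate is

$$
|\mathcal J|\le\frac cN\|\Phi_1\|_*\|\Phi_2\|_* . \tag{S18}
$$

To prove it, we subtract the vector field $\mathcal R/(N\eta)$ from $\nabla\Theta$. This leaves $\mathcal J$ unchanged, since $\mathcal R\Phi_{1,2}=0$. We then insert $\sum_j\chi_j^2=1$. With $\chi_j\Phi_{1,2}=u_{1,2}\Omega_j$,

$$
\chi_j^2(\Phi_1\nabla\Phi_2-\Phi_2\nabla\Phi_1)=\Omega_j^2(u_1\nabla u_2-u_2\nabla u_1).
$$

Let $\mathbf v_j$ be $\mathbf v$ rotated by $\vartheta_j$. On the support of $\chi_j$, Eq. (S16) gives

$$
\nabla_i\Theta-\frac{D_i}{N\eta}=\frac1N\mathbf v_j(\mathbf n_i)+\mathbf r_i,\qquad\Big(\sum_i|\mathbf r_i|^2\Big)^{1/2}\le\frac cN\big(1+\sqrt N|\sigma|\big).
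$$

The remainder $\mathbf r_i$ contributes at most

$$
\frac cN\,\|(1+\sqrt N|\sigma|)\chi_j\Phi_1\|\,\|H_j^{1/2}\chi_j\Phi_2\|+(1\leftrightarrow2).
$$

For the main term, let $\mathbb E_i$ denote the average over $\mathbf n_i$ with weight $(\phi^{(j)})^2$. Equation (S15) allows us to replace $u_1$ by $u_1-\mathbb E_iu_1$ in the $i$th summand. The single-molecule gap then gives

$$
\Big|\int\Omega_j^2\,u_1\,\mathbf v_j(\mathbf n_i)\cdot\nabla_iu_2\Big|\le c\,\|\Omega_j\nabla_iu_1\|\,\|\Omega_j\nabla_iu_2\| ,
$$

and likewise with $1\leftrightarrow2$. After summation over $i$, the main term is at most $(c/N)\|H_j^{1/2}\chi_j\Phi_1\|\,\|H_j^{1/2}\chi_j\Phi_2\|$. Summing both contributions over $j$, with the Cauchy-Schwarz inequality and Eq. (S12), proves Eq. (S18).

*Energy at fixed angular momentum.* Let $\Psi=e^{iM\Theta}\Phi$ be normalized, with $\Phi=\Phi_1+i\Phi_2$ invariant. Put $\mathcal E=\langle\Phi,G\Phi\rangle$ and $\mu=M^2/N$. We have exactly

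$$
\langle\Psi,(H'-E_*)\Psi\rangle=\mathcal E+\mu\,\langle\Phi,N|\nabla\Theta|^2\Phi\rangle+2M\mathcal J . \tag{S19}
$$

Choose the overall phase so that $\Phi_2\perp\Phi_0$. The gap of $G$ then gives $\|\Phi_2\|_*^2\le c\mathcal E$, while $\|\Phi_1\|_*^2\le1+\mathcal E$. By Eqs. (S17) and (S18), the right side of Eq. (S19) differs from $\mathcal E+\mu/\eta$ by at most

$$
cN^{-1/2}\Big[\mu(1+\mathcal E)+\sqrt{\mu\,\mathcal E(1+\mathcal E)}\Big].
$$

For $\mu\le8c_*$, this is at most $cN^{-1/2}(\mu+\mathcal E)$. Consequently,

$$
H'-E_*\ge(1-cN^{-1/2})\Big(G+\frac{J_z^2}{N\eta}\Big)\qquad\text{on the subspace }J_z^2\le8c_*N. \tag{S20}
$$

For $\Phi=\Phi_0$ the term $\mathcal J$ vanishes. Thus, with no restriction on $M$, every state $\Psi=\psi(\Theta)\Phi_0$ satisfies

$$
\langle\Psi,(H'-E_*)\Psi\rangle\le(1+cN^{-1/2})\frac{\|J_z\Psi\|^2}{N\eta}. \tag{S21}
$$

## V. ROTOR HAMILTONIAN

The operator $N\eta H_{\rm rot}=-\partial_\Theta^2+\nu(1-\cos\Theta)$ is the Mathieu operator. Its levels are continuous in $\nu\ge0$, the lowest one is nondegenerate, and they behave as $(k+\frac12)\sqrt{2\nu}$ for large $\nu$. Hence $\lambda_k\le c_k\delta$ and $\lambda_1-\lambda_0\ge\delta/c$.

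Let $V_{\rm rot}=Nm_\perp f_x(1-\cos\Theta)$. It is obtained from $V$ by replacing $\mathbf s_\perp$ with $m_\perp(\cos\Theta,\sin\Theta)$. These two vectors differ by at most $\rho+|\overline w|$, so Eqs. (S5) and (S13) give

$$
\big\|\,|\mathbf s_\perp-m_\perp(\cos\Theta,\sin\Theta)|\,\Psi\big\|\le cN^{-1/2}\|\Psi\|_* . \tag{S22}
$$

It follows that $(\sqrt V-\sqrt{V_{\rm rot}})^2\le cf_x(H'-E_*+1)$. Using $2|xy|\le\delta^{1/2}x^2+\delta^{-1/2}y^2$ and $f_x\le\delta^2$, we obtain

$$
\pm(V-V_{\rm rot})\le\delta^{1/2}V_{\rm rot}+c\,\delta^{3/2}(H'-E_*+1). \tag{S23}
$$

*Upper bound.* Take the trial states $\psi(\Theta)\Phi_0$, with $\psi$ in the span of the lowest $k+1$ rotor eigenstates. Equations (S21) and (S23) show that level $k$ of $H'+V-E_*$ is at most $\lambda_k+c_k\delta^{3/2}$.

*Lower bound.* Choose functions of $J_z$ with $\xi_1^2+\xi_2^2=1$ and Lipschitz constants at most $c/\sqrt N$. Require $\xi_1=1$ for $J_z^2\le2c_*N$ and $\xi_1=0$ for $J_z^2\ge8c_*N$.

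The only part of $H'+V$ that does not commute with these functions is $-Nf_xs_x$. It has norm at most $Nf_x$ and changes $J_z$ by $\pm1$. The localization error $\frac12\sum_j[\xi_j,[\xi_j,V]]$ therefore has norm at most $cf_x\le c\delta^2$.

On the range of $\xi_2$, Eq. (S14) and $V\ge0$ give $H'+V-E_*\ge1$. On the range of $\xi_1$ we use Eqs. (S23) and (S20). Altogether,

$$
H'+V-E_*\ge(1-c\delta^{1/2})\,\xi_1(G+H_{\rm rot})\xi_1+\xi_2^2-c\delta^{3/2}.
$$

The map $\Psi\mapsto(\xi_1\Psi,\xi_2\Psi)$ is an isometry. Below $\gamma/2$, the levels of $G+H_{\rm rot}$ are exactly the $\lambda_k$. For small $\delta$, the min-max principle thus shows that level $k$ of $H'+V-E_*$ is at least $\lambda_k-c_k\delta^{3/2}$.

Removing the Dirichlet condition costs $O(N^{-2})$, so that

$$
E_k=E_*-\tfrac12Nf_xm_\perp+\lambda_k+O(\delta^{3/2}).
$$

This proves Eq. (6).

Finally, extend $\psi_0(\Theta)\Phi_0$ by zero outside $\mathcal U$. Its mean energy exceeds $E_0$ by at most $c\delta^{3/2}$, whereas $E_1-E_0\ge\delta/c$. Its weight outside the true ground state is therefore at most $c\delta^{1/2}$, which proves the last statement of (A). In this trial state, $\Theta$ has exactly the distribution $|\psi_0|^2d\Theta/2\pi$. Equation (8) then follows from Eq. (S22).
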